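\documentclass[orivec]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\SL}{\mathbf{S}}
\newcommand{\LS}{LS_{\mathbf{S}}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\dia}[1]{\langle #1\rangle}

\begin{document}

\title{Semilattice Logics Are Not Finitely Axiomatisable:\\ A Proof via Labelled Sequents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Semilattice logics interpret their connectives by the union of pieces of information. They include Urquhart's semilattice relevant logic $\SL$, the modal logic of join-semilattices, and hyperboolean modal logic. Their known Hilbert systems use infinitely many schemes, or rules with side conditions on variables.

We prove that none of these logics is finitely axiomatisable over its standard rules. Even infinitely many axioms do not suffice if the number of variables is bounded. It follows that the variety generated by the complex algebras of semilattices is not finitely based, which answers a question of Bergman. For hyperboolean modal logic we also exclude all finite systems of admissible schematic rules. The proof is presented in the style of the counter-model construction of H\'ou et al.\ for abstract separation logic. We saturate a labelled sequent under the guidance of a non-deterministic model, taking the labels to be measurable sets in general position.
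\end{abstract}

\section{Introduction}

Semilattice semantics~\cite{urquhart1972} explains relevant implication in terms of pieces of information. Pieces can be pooled, and pooling is associative, commutative and idempotent. A piece supports $A\to B$ iff pooling it with any piece that supports $A$ gives one that supports $B$. Thus $\to$ is the magic wand of bunched logics, read in a monoid whose elements are all idempotent. The resulting logic $\SL$ agrees with the relevant logic $\mathbf{R}$ on implication and conjunction. With disjunction it is strictly stronger than the positive fragment $\mathbf{R}^+$, since it contains $((p\to q\lor r)\land(q\to r))\to(p\to r)$.

Simple labelled calculi exist for $\SL$~\cite{giambrone1987}, but no simple Hilbert system has been found. The axiomatisation of Fine and Charlwood~\cite{fine1976,charlwood1981} adds to $\mathbf{R}^+$ an infinite family of rules with fresh-variable conditions; see~\cite{dunn2002} for discussion. To our knowledge it has remained open whether finitely many axioms would do instead. The recent proof that $\SL$ is undecidable~\cite{knudstorp2024} does not settle this, because $\SL$ is recursively enumerable.

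The same difficulty appears in modal logic and algebra. The modal logic of join-semilattices has been axiomatised by an infinite scheme~\cite{knudstorp2022}, and hyperboolean modal logic by a rule with a fresh variable~\cite{goranko1999}. Bergman~\cite{bergman2018} asked whether the variety generated by the complex algebras of semilattices is finitely based.

We show that in all these cases there is no finite axiomatisation, and indeed none in finitely many variables. Our presentation follows H\'ou, Clouston, Gor\'e and Tiu~\cite{hou2014}, who build models with a deterministic composition by saturating a labelled sequent. A fair scheduler supplies all witnesses, the equalities between labels are handled outside the logical rules, and the limit is a Hintikka sequent. They keep the sequent underivable throughout. We instead keep it in agreement with a non-deterministic structure $\FF_n$ that refutes a valid pigeonhole formula. The saturation succeeds whenever the sequent has too few variables to tell the pigeonholes apart. Hence $\FF_n$ validates every valid formula in few variables, and such formulae cannot axiomatise the logic.

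The main obstacle is that each new label forms a union with every old label, and all those unions must agree with $\FF_n$ too. We therefore take as labels the elements of one Boolean algebra with a measure, and replace freshness of labels by a general position argument. A single construction then covers all the logics above.

Section~\ref{sec:calculus} defines $\SL$ and derives the pigeonhole formulae in its labelled calculus. Section~\ref{sec:main} gives the counter-model construction and the result for $\SL$. Section~\ref{sec:ext} treats the other logics and the algebraic problem. Sections~\ref{sec:future} and~\ref{sec:related} discuss future and related work, and the longer proofs are in the appendix.

\section{The labelled sequent calculus for $\SL$}
\label{sec:calculus}

This section fixes the semantics of $\SL$ and our notion of axiomatisation, and introduces the formulae that no finite axiomatisation can capture.

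\subsection{Semilattice relevant logic}

Formulae of $\SL$ are built from propositional variables $p$ by the grammar
\[ A ::= p \mid A\land A \mid A\lor A \mid A\to A .\]

\begin{definition}
A \emph{semilattice model} is a tuple $(H,\sqcup,0,\nu)$, where $\sqcup$ is an associative, commutative and idempotent operation on $H$ with identity $0$, and $\nu$ assigns a subset of $H$ to each variable. Forcing is defined by
\[
\begin{array}{lcl}
x\Vdash p &\text{ iff }& x\in\nu(p)\\
x\Vdash A\land B &\text{ iff }& x\Vdash A \text{ and } x\Vdash B\\
x\Vdash A\lor B &\text{ iff }& x\Vdash A \text{ or } x\Vdash B\\
x\Vdash A\to B &\text{ iff }& \text{for all } y\in H,\ y\Vdash A \text{ implies } x\sqcup y\Vdash B.
\end{array}
\]
A formula \emph{holds} in the model if $0$ forces it. The logic $\SL$ is the set of formulae that hold in all semilattice models.
\end{definition}

\begin{definition}[Hilbert calculus]
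A \emph{rule} consists of a finite set of formulae, its premises, and a formula, its conclusion. An \emph{axiom} is a rule without premises. A \emph{Hilbert calculus} is a possibly infinite set of rules. Its \emph{theorems} form the least set closed under all substitution instances of the rules, and the calculus \emph{axiomatises} that set. It is a \emph{$k$-variable} calculus if no rule contains more than $k$ distinct variables, and a \emph{finite-variable} calculus if this is so for some $k$.
\end{definition}

A rule is \emph{sound} if its conclusion holds in every model in which its premises hold. Every member of $\SL$ is a sound axiom. The two rules of $\mathbf{R}^+$, modus ponens and adjunction, are sound as well. Every finite calculus is finite-variable.

\subsection{The labelled sequent calculus $\LS$}

Labels are finite sets of positive integers. A \emph{sequent} $\Gamma\vdash\Delta$ consists of two finite sets of labelled formulae $x:A$. Figure~\ref{fig:LS} gives the calculus $\LS$, a variant of those in~\cite{giambrone1987}. Its implication rules are the rules for the magic wand in~\cite{hou2014}, with the relational atom $(x,y\triangleright z)$ replaced by the equation $z=x\cup y$. Determinism and the semilattice laws are thereby built into the labels.

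\begin{figure}[t]
\[
\dfrac{}{\Gamma;x:A\vdash x:A;\Delta}\;id
\qquad
\dfrac{\Gamma;x:A;x:B\vdash\Delta}{\Gamma;x:A\land B\vdash\Delta}\;{\land}L
\qquad
\dfrac{\Gamma\vdash x:A;\Delta\quad \Gamma\vdash x:B;\Delta}{\Gamma\vdash x:A\land B;\Delta}\;{\land}R
\]
\[
\dfrac{\Gamma;x:A\vdash\Delta\quad\Gamma;x:B\vdash\Delta}{\Gamma;x:A\lor B\vdash\Delta}\;{\lor}L
\qquad
\dfrac{\Gamma\vdash x:A;x:B;\Delta}{\Gamma\vdash x:A\lor B;\Delta}\;{\lor}R
\]
\[
\dfrac{\Gamma\vdash y:A;\Delta\quad\Gamma;x\cup y:B\vdash\Delta}{\Gamma;x:A\to B\vdash\Delta}\;{\to}L
\qquad
\dfrac{\Gamma;\{i\}:A\vdash x\cup\{i\}:B;\Delta}{\Gamma\vdash x:A\to B;\Delta}\;{\to}R
\]
\caption{The calculus $\LS$. In ${\to}R$, the number $i$ does not occur in the conclusion. The sets $\Gamma,\Delta$ may contain the principal formula.}
\label{fig:LS}
\end{figure}

\begin{lemma}[Soundness]
\label{lem:sound}
If $\vdash\emptyset:A$ is derivable in $\LS$, then $A\in\SL$.
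\end{lemma}
\begin{proof}
Assign a world to each positive integer, and to each label the join of the worlds of its members. A sequent is falsified if all formulae on its left, and none on its right, are forced at their labels. If the conclusion of a rule is falsified, then so is some premise. For ${\to}R$ this requires reassigning $i$ to a world that witnesses the failure of $A\to B$. No instance of $id$ is falsified.\qed
\end{proof}

\subsection{Pigeonhole formulae}

Throughout the paper $n\ge4$ and $N=n+2$. For $2\le m\le N$ let $S_m$ be a variable $s_m$, except that $S_3=q\land r$. For $1\le c\le n$ let $D_c=b_c\land(b_c\to q)$. Define
\begin{align*}
P_n &= p\ \land\ (p\to(p\to r))\ \land\ (p\to S_2\lor D_1\lor\dots\lor D_n)\ \land\ \bigwedge_{m=2}^{N-1}(S_m\to S_{m+1}),\\
\varphi_n &= \underbrace{P_n\to(P_n\to\cdots(P_n}_{N\text{ times}}\to S_N)\cdots).
\end{align*}
It helps to read $p$ as ``has size $1$'', $r$ as ``has size at most $3$'', $q$ as ``does not have size $3$'', and $S_m$ as ``has size less than $m$''. Then $P_n$ says that sets of size $2$ receive one of $n$ colours, and that two sets of the same colour never have a union of size $3$. The formula $\varphi_n$ concludes that there is no disjoint union of $N$ unit sets.

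\begin{lemma}
\label{lem:derive}
The sequent $\vdash\emptyset:\varphi_n$ is derivable in $\LS$, so $\varphi_n\in\SL$. In the derivation, ${\to}R$ introduces the numbers $1,\dots,N$ in increasing order, and every instance of ${\to}L$ has $\max x\le\max y$.
\end{lemma}

The derivation, given in Appendix~\ref{app:calculus}, makes one case split at each of $n+1$ overlapping labels and then compares the outcomes.

\section{Non-finite axiomatisability of $\SL$}
\label{sec:main}

We now construct a structure $\FF_n$ that refutes $\varphi_n$, and show that it respects all sound rules in few variables. The proofs omitted here are in Appendix~\ref{app:main}.

\subsection{The intermediate semantics $\FF_n$}

With Section~\ref{sec:ext} in mind, we work in a larger language $\LL$:
\[ A ::= p\mid\top\mid\lnot A\mid A\land A\mid \dia{E}(A,A). \]
Here $E$ ranges over the equations of Boolean algebra in three unknowns $u_0,u_1,u_2$. An \emph{$\LL$-frame} is a set with a ternary relation $R_E$ for each $E$, and a model on it is given by a valuation. The connectives $\top,\lnot,\land$ are classical, and
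\[ x\Vdash\dia{E}(A,B)\quad\text{iff}\quad\text{there are } y,z \text{ with } R_E(x,y,z),\ y\Vdash A \text{ and } z\Vdash B. \]
Disjunction $\lor$ and material implication $\supset$ are defined classically. We also put
\[ A\to B=\lnot\dia{u_2=u_0\cup u_1}(A,\lnot B),\qquad A\circ B=\dia{u_0=u_1\cup u_2}(A,B). \]

Every Boolean algebra is an $\LL$-frame, with $R_E$ the set of solutions of $E$. The defined connective $\to$ then has its semilattice meaning. Let $\BB$ be the algebra of finite unions of intervals $[a,b)\subseteq[0,1)$ with rational endpoints. This is the countable atomless Boolean algebra. We write $\bar x$ for the complement of $x$.

Let $\mu$ be Lebesgue measure multiplied by $N$. Every non-empty $x\in\BB$ has positive rational measure, and can be cut within $\BB$ into finitely many pieces of any rational measures that sum to $\mu(x)$. A \emph{core} is an element of measure $2$. Two cores are \emph{adjacent} if their intersection has measure $1$, or equivalently if their union has measure $3$. If $\mu(x)\in\{2,N-2\}$, then $\core(x)$ is whichever of $x$ and $\bar x$ is a core.

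\begin{definition}[Types and scenes]
A \emph{type} is either a rational number in $[0,N]\setminus\{2,N-2\}$, or a pair $(2,c)$ or $(N-2,c)$ with a \emph{colour} $c\in\{1,\dots,n\}$. The \emph{size} $|\alpha|$ of a type $\alpha$ is the number itself, or the first component of the pair.

A \emph{scene} is a tuple $(x_0,x_1,x_2;\alpha_0,\alpha_1,\alpha_2)$ of elements of $\BB$ and types such that $\mu(x_i)=|\alpha_i|$ for each $i$, and whenever $\alpha_i$ and $\alpha_j$ both have colours:
\begin{enumerate}
\item if $\core(x_i)=\core(x_j)$, the colours are equal;
\item if $\core(x_i)$ and $\core(x_j)$ are adjacent, the colours are different.
\end{enumerate}
\end{definition}

\begin{definition}[The frame $\FF_n$]
The worlds of $\FF_n$ are the types. The relation $R_E(\alpha_0,\alpha_1,\alpha_2)$ holds iff there is a scene $(x_0,x_1,x_2;\alpha_0,\alpha_1,\alpha_2)$ in which $(x_0,x_1,x_2)$ satisfies $E$.
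\end{definition}

The frame describes what would happen if the cores could be coloured with $n$ colours, adjacent cores getting different colours. There is no such colouring, but a scene is too small to reveal this.

Write $\gamma\in\alpha\cdot\beta$ if there is a scene $(x,y,x\cup y;\alpha,\beta,\gamma)$. The definition of a scene is symmetric in its three positions, so both $\to$ and $\circ$ are interpreted in $\FF_n$ by this non-deterministic composition.

\begin{lemma}
\label{lem:facts}
The following hold in $\FF_n$.
\begin{enumerate}
\item If $\gamma\in\alpha\cdot\beta$, then $|\gamma|\le|\alpha|+|\beta|$.
\item If $\gamma\in(2,c)\cdot(2,c)$, then $|\gamma|\ne3$.
\item There are types $\gamma_0,\dots,\gamma_N$ with $|\gamma_m|=m$, and $\gamma_{m+1}\in\gamma_m\cdot1$ for all $m<N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 is subadditivity of $\mu$, and item 2 is the second condition on scenes. For item 3, choose any types of the stated sizes, and use the sets $[0,\frac mN)$ and $[\frac mN,\frac{m+1}N)$. Since $N\ge6$, at most one of $\gamma_m,1,\gamma_{m+1}$ has a colour, so we obtain a scene.\qed
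\end{proof}

\begin{lemma}
\label{lem:refute}
There is a model on $\FF_n$ in which $0\not\Vdash\varphi_n$.
\end{lemma}

\subsection{Counter-model construction}

Fix $k\ge1$ and put $n=2\cdot4^k+1$. Fix also a valuation $\nu$ on $\FF_n$. Up to Theorem~\ref{thm:transfer}, ``formula'' means an $\LL$-formula in the variables $p_1,\dots,p_k$. We shall turn $(\FF_n,\nu)$ into a model on $\BB$ that forces the same formulae.

Sequents may now be infinite, and their labels are elements of $\BB$. So, as in the intermediate system of~\cite{hou2014}, no label ever has to be substituted for another.

\begin{definition}[Hintikka sequent]
\label{def:hintikka}
A sequent $\Gamma\vdash\Delta$ is a \emph{Hintikka sequent} if the following hold for all $x\in\BB$ and all formulae.
\begin{enumerate}
\item $\Gamma\cap\Delta=\emptyset$ and $x:\top\notin\Delta$.
\item If $x:\lnot A\in\Gamma$ then $x:A\in\Delta$. If $x:\lnot A\in\Delta$ then $x:A\in\Gamma$.
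\item If $x:A\land B\in\Gamma$ then both $x:A$ and $x:B$ are in $\Gamma$. If $x:A\land B\in\Delta$ then one of them is in $\Delta$.
\item If $x:\dia{E}(A,B)\in\Gamma$, there are $y,z$ such that $(x,y,z)$ satisfies $E$, $y:A\in\Gamma$ and $z:B\in\Gamma$.
\item If $x:\dia{E}(A,B)\in\Delta$ and $(x,y,z)$ satisfies $E$, then $y:A\in\Delta$ or $z:B\in\Delta$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:hintikka}
For every Hintikka sequent there is a model on $\BB$ in which $x\Vdash A$ for all $x:A\in\Gamma$, and $x\not\Vdash A$ for all $x:A\in\Delta$.
\end{lemma}
\begin{proof}
Let $p_i$ be true at $x$ iff $x:p_i\in\Gamma$. Both claims follow by simultaneous induction on $A$. Condition 1 covers variables and $\top$, and the other conditions are the inductive steps.\qed
\end{proof}

The bound on the number of variables is used only in the next lemma.

\begin{lemma}[Twin colours]
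\label{lem:twins}
There is a set $K$ of three colours such that any two types of equal size with colours in $K$ force the same formulae in $(\FF_n,\nu)$.
\end{lemma}

Fix such a set $K$ and a colour $c_0\in K$. A \emph{colouring} is a partial function $\chi$ from cores to colours. It is \emph{consistent} if no two adjacent cores have the same colour outside $K$. The \emph{type of $x$ under $\chi$} is $\mu(x)$ if $\mu(x)\notin\{2,N-2\}$. Otherwise it is $(\mu(x),\chi(\core(x)))$, provided that this is defined.

To satisfy condition 4 we must copy scenes into $\BB$ without spoiling the colouring built so far. The following lemma plays the part of choosing fresh labels.

\begin{lemma}[General position]
\label{lem:position}
Let $\mathbb{A}$ be a finite subalgebra of $\BB$, let $x'\in\mathbb{A}$ and $x\in\BB$ have equal measure, and let $C$ be a finite set of cores. There is a measure-preserving Boolean embedding $h:\mathbb{A}\to\BB$ with $h(x')=x$ and the following property. If $\ell\in C\setminus\{x,\bar x\}$ and $\ell'$ is a core in $\mathbb{A}\setminus\{x',\bar{x}'\}$, then $\ell$ and $h(\ell')$ are neither equal nor adjacent.
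\end{lemma}

A \emph{schedule} is a pair $(x,s)$ of an element of $\BB$ and a scene. There are countably many schedules, so we can fix a \emph{scheduler} $\phi$, that is, a function from the natural numbers onto the set of schedules.

\begin{definition}
\label{def:series}
Let $\chi_0$ be the empty colouring. Given $\chi_i$, suppose that $\phi(i)=(x,s)$ with $s=(x_0,x_1,x_2;\alpha_0,\alpha_1,\alpha_2)$. We obtain $\chi_{i+1}$ in two stages.
\begin{enumerate}
\item If the type of $x$ is undefined, give $\core(x)$ the colour $c_0$.
\item If the type of $x$ is now $\alpha_0$, apply Lemma~\ref{lem:position} to the algebra generated by $x_0,x_1,x_2$, with $x'=x_0$ and with $C$ the set of cores coloured so far. For each $j\in\{1,2\}$ such that $\alpha_j$ has a colour, give that colour to $\core(h(x_j))$. If the type of $x$ is not $\alpha_0$, do nothing.
\end{enumerate}
\end{definition}

\begin{lemma}
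\label{lem:series}
Each $\chi_i$ is a well-defined, finite and consistent colouring, and $\chi_i\subseteq\chi_{i+1}$.
\end{lemma}

Every core occurs as the first component of a schedule. Hence $\chi=\bigcup_i\chi_i$ is a consistent colouring of all cores. Let $\tau(x)$ be the type of $x$ under $\chi$.

\begin{definition}[Limit sequent]
The \emph{limit sequent} is $\Gamma^\omega\vdash\Delta^\omega$, where
\[ \Gamma^\omega=\{x:A\mid\tau(x)\Vdash A\},\qquad \Delta^\omega=\{x:A\mid\tau(x)\not\Vdash A\}, \]
and forcing is that of $(\FF_n,\nu)$.
\end{definition}

\begin{lemma}
\label{lem:limit}
The limit sequent is a Hintikka sequent. Moreover $\tau$ maps $\BB$ onto $\FF_n$, and $\tau(\emptyset)=0$.
\end{lemma}

\begin{theorem}[Transfer]
\label{thm:transfer}
Let $k\ge1$ and $n=2\cdot4^k+1$. For every model on $\FF_n$ there are a model on $\BB$ and a surjection $\tau:\BB\to\FF_n$ with $\tau(\emptyset)=0$ such that
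\[ x\Vdash A\quad\text{iff}\quad\tau(x)\Vdash A \]
for all $x\in\BB$ and all $\LL$-formulae $A$ in $p_1,\dots,p_k$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:hintikka} to the limit sequent, which is Hintikka by Lemma~\ref{lem:limit}. Each $x:A$ belongs to one of its two sides.\qed
\end{proof}

A formula \emph{holds locally} in a model on $\BB$ or $\FF_n$ if it is forced at $\emptyset$ or $0$ respectively. It \emph{holds globally} if it is forced everywhere. A rule is \emph{locally sound on $\BB$} if it preserves holding locally in each model on $\BB$. Global soundness is defined in the same way.

\begin{corollary}
\label{cor:calculus}
Let $k\ge1$ and $n=2\cdot4^k+1$. Consider a $k$-variable Hilbert calculus whose connectives are definable in $\LL$. If all its rules are locally sound on $\BB$, then its theorems hold locally in every model on $\FF_n$. The same is true with ``globally'' in place of ``locally''.
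\end{corollary}
\begin{proof}
We show that rule instances preserve holding in each model $(\FF_n,\nu)$. Take a rule, which we may assume is written in $p_1,\dots,p_k$, and a substitution $\sigma$ under which its premises hold. Let $\nu'(p_i)$ be the truth set of $\sigma(p_i)$ under $\nu$. Then the premises of the rule itself hold in $(\FF_n,\nu')$.

Apply Theorem~\ref{thm:transfer} to $(\FF_n,\nu')$. The premises hold in the resulting model on $\BB$, and by soundness so does the conclusion. Since $\tau$ is onto and $\tau(\emptyset)=0$, the conclusion holds in $(\FF_n,\nu')$. So its instance under $\sigma$ holds in $(\FF_n,\nu)$.\qed
\end{proof}

\begin{theorem}
\label{thm:S}
No finite-variable Hilbert calculus with sound rules axiomatises $\SL$. In particular, $\SL$ is not an extension of $\mathbf{R}^+$ by finitely many axioms.
\end{theorem}
\begin{proof}
Take a $k$-variable calculus with sound rules, and let $n=2\cdot4^k+1$. As $(\BB,\cup,\emptyset)$ is a semilattice, the rules are locally sound on $\BB$. By Corollary~\ref{cor:calculus} and Lemma~\ref{lem:refute}, $\varphi_n$ is not a theorem. But $\varphi_n\in\SL$ by Lemma~\ref{lem:derive}.\qed
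\end{proof}

\section{Extensions and variants of $\SL$}
\label{sec:ext}

The construction of Section~\ref{sec:main} applies unchanged to any logic that is sound on $\BB$ and contains suitable pigeonhole formulae. We go through the main examples. The remaining proofs are in Appendix~\ref{app:ext}.

\paragraph{Further connectives.}
One might hope that a richer language would permit a finite axiomatisation. Fusion $\circ$ and Boolean negation are available in $\LL$. So is the constant $\mathbf{t}$, forced only at the identity, which is $\dia{u_0=\emptyset}(\top,\top)$. The proof of Theorem~\ref{thm:S} therefore also gives the following.

\begin{theorem}
\label{thm:interval}
Let $L$ be a set of formulae, in connectives definable in $\LL$, that contains every $\varphi_n$. No finite-variable calculus whose rules are locally sound on $\BB$ axiomatises $L$. This applies in particular to the expansions of $\SL$ by any of fusion, $\mathbf{t}$ and Boolean negation.
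\end{theorem}

\paragraph{Ticket entailment.}
The semilattice version of ticket entailment~\cite{urquhart1972,giambrone1987} lets an implication be applied only to information that is at least as recent. In $\LS$ this means that ${\to}L$ requires $\max x\le\max y$, and that the number introduced by ${\to}R$ exceeds all those in the conclusion. The resulting logic is contained in $\SL$ by Lemma~\ref{lem:sound}, and contains every $\varphi_n$ by Lemma~\ref{lem:derive}. By Theorem~\ref{thm:interval}, it has no finite-variable axiomatisation over modus ponens and adjunction.

\paragraph{Modal logics of semilattices.}
The \emph{modal logic} of a class of semilattices consists of the formulae in $\top,\lnot,\land,\circ$ that hold globally in all models on its members. Here $x\Vdash A\circ B$ iff $x=y\sqcup z$ for some $y\Vdash A$ and $z\Vdash B$, and an identity element is not required. The connective $\to$ is absent from this language, so we need a second family of formulae. Let $p^1=p$ and $p^{m+1}=p^m\circ p$, and put
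\[
\psi_n\ =\ p^N\supset\Bigl(\bigl((p^2\land\lnot b_1\land\dots\land\lnot b_n)\circ p^{N-2}\bigr)\ \lor\ \bigvee_{c=1}^n\bigl(((b_c\circ b_c)\land p^3)\circ p^{N-3}\bigr)\Bigr).
\]

\begin{lemma}
\label{lem:psi}
The formula $\psi_n$ holds globally in every model on a semilattice, but not in every model on $\FF_n$.
\end{lemma}

\begin{theorem}
\label{thm:modal}
The modal logic of a class of semilattices containing $(\BB,\cup)$ is not axiomatised by any finite-variable calculus whose rules are globally sound on $\BB$. In particular, the modal logics of all semilattices, of all lattices and of all distributive lattices are not finitely axiomatisable as normal modal logics.
\end{theorem}
\begin{proof}
Combine Corollary~\ref{cor:calculus} with Lemma~\ref{lem:psi}. Modus ponens and the necessitation rules are globally sound, as is every member of the logic.\qed
\end{proof}

For lattices, the same proof applies if a second modality is added for the meet.

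\paragraph{Boolean semilattices.}
The \emph{complex algebra} of a semilattice is the Boolean algebra of its subsets with the additional operation $X\circ Y=\{x\sqcup y\mid x\in X,\ y\in Y\}$. The next theorem answers Bergman's question.

\begin{theorem}
\label{thm:algebra}
Let $\mathcal{K}$ be a class of algebras that contains the complex algebra of $(\BB,\cup)$ and satisfies all the equations $\psi_n=\top$. Then $\mathcal{K}$ has no axiomatisation by universal sentences in a bounded number of variables. In particular, neither the variety nor the quasivariety generated by the complex algebras of semilattices is finitely axiomatisable.
\end{theorem}

\paragraph{Hyperboolean modal logic.}
This logic~\cite{goranko1999} has a modality for each operation and constant of Boolean algebra. It consists of the formulae that hold globally in all models on Boolean algebras. Its modalities are all definable in $\LL$, and include $\circ$ and $A\sqcap B=\dia{u_0=u_1\cap u_2}(A,B)$. In this case no assumption about the rules is needed.

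\begin{theorem}
\label{thm:hyper}
No finite-variable Hilbert calculus axiomatises hyperboolean modal logic.
\end{theorem}

Thus the rule with a fresh variable in the system of Goranko and Vakarelov cannot be replaced by finitely many schematic axioms and rules of any kind.

\section{Future work}
\label{sec:future}

Theorem~\ref{thm:S} concerns rules that are sound in each model, as the standard rules of relevant logic are. It leaves open whether $\SL$ has a finite calculus using rules that are merely admissible. Our argument for hyperboolean modal logic removes that restriction by means of a universal modality, which $\SL$ lacks.

The formulae $\varphi_n$ use all three connectives of $\SL$. Disjunction is needed, because the fragment in $\to,\land$ is that of $\mathbf{R}$~\cite{urquhart1972}. We do not know whether the fragment in $\to,\lor$ is finitely axiomatisable.

Lemma~\ref{lem:position} relies on $\BB$ being atomless, so Theorem~\ref{thm:modal} does not cover the modal logic of powerset semilattices alone. It would also be interesting to know whether the logics considered here can be axiomatised by infinitely many canonical formulae, or whether they behave like the varieties of Hodkinson and Venema~\cite{hodkinson2005}.

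\section{Related work}
\label{sec:related}

The closest earlier result is Jipsen's theorem~\cite{jipsen2004} that the varieties generated by complex algebras of semigroups, and of commutative semigroups, are not finitely based. A subvariety of such a variety may still have a finite basis, so that theorem leaves semilattices open. It also uses Boolean negation, which is absent from $\SL$. Hodkinson, Mikul\'as and Venema~\cite{hodkinson2001} give a general method for producing infinite recursive axiomatisations of complex algebras. Knudstorp gives an infinite scheme for the modal logic of semilattices~\cite{knudstorp2022}, and a finite axiomatisation for partial orders, where joins need not exist~\cite{knudstorp2023}. Theorem~\ref{thm:modal} shows that this contrast is unavoidable.

Knudstorp has also proved that $\SL$ and many neighbouring relevant logics are undecidable~\cite{knudstorp2024,knudstorp2026}, and that the same holds for the modal logics of Section~\ref{sec:ext}~\cite{knudstorp2025}. Those results apply equally to finitely axiomatised logics such as $\mathbf{R}^+$, so they do not bear on our question.

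Our general strategy is to exhibit a non-representable algebra whose $k$-generated subalgebras are representable. It is familiar from algebraic logic, notably from J\'onsson~\cite{jonsson1991} and from Andr\'eka's splitting of atoms~\cite{andreka1997}. Maksimova, Skvortsov and Shehtman~\cite{maksimova1979} used a similar strategy for Medvedev's logic. Pigeonhole obstructions to representability also underlie the rainbow algebras of Hirsch and Hodkinson~\cite{hirsch2002}. The new ingredient here is the use of a measure. It forces many sets to be distinct without giving them distinct types, and it makes adjacency an exact condition that a small perturbation destroys.

Finally, the presentation in terms of Hintikka sequents, a scheduler and a limit sequent is adapted from H\'ou et al.~\cite{hou2014}, who in turn build on Larchey-Wendling~\cite{wendling2016}. Part of their motivation was that determinism is not definable by a formula of Boolean BI~\cite{brotherston2014}. The undefinability of a frame condition does not in itself prevent its logic from having a finite axiomatisation. For semilattices, our counter-model construction yields that stronger conclusion.

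\appendix
\section{Appendix}

The deferred proofs follow in the order of their statements.

\subsection{Proofs in Section~\ref{sec:calculus}}
\label{app:calculus}

\noindent Proof of Lemma~\ref{lem:derive}.

\begin{proof}
We work backwards, always keeping principal formulae on the left. Apply ${\to}R$ $N$ times with the numbers $1,\dots,N$, and then ${\land}L$. This gives a sequent $\Gamma_0\vdash\{1,\dots,N\}:S_N$ in which $\Gamma_0$ contains every conjunct of $P_n$ at every label $\{i\}$.

Call $x:S_m$ \emph{available} in $\Gamma$ if it belongs to $\Gamma$, or if $m=3$ and both $x:q$ and $x:r$ belong to $\Gamma$. In that case $\Gamma\vdash x:S_m;\Delta$ is derivable for every $\Delta$, by $id$ and ${\land}R$.

\emph{Claim.} Let $\Gamma\supseteq\Gamma_0$. Suppose that $x:S_m$ is available in $\Gamma$, where $x\subseteq\{1,\dots,N\}$ has exactly $m\ge2$ elements and contains $N$. Then $\Gamma\vdash\{1,\dots,N\}:S_N$ is derivable.

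We use downward induction on $m$. The case $m=N$ is immediate. For $m<N$, choose $l\in\{1,\dots,N\}\setminus x$ and apply ${\to}L$ to $\{l\}:S_m\to S_{m+1}$ with the label $x$. The first premise is derivable by availability, and the second by the induction hypothesis. Note that $l\le N=\max x$. This proves the claim.

Now, for each $i<N$ in turn, apply ${\to}L$ to $\{i\}:p\to S_2\lor D_1\lor\dots\lor D_n$ with the label $\{N\}$, followed by ${\lor}L$ and ${\land}L$. The first premise of ${\to}L$ is an instance of $id$. A branch containing some $\{i,N\}:S_2$ closes by the claim.

On any other branch, each $i<N$ has a colour $c(i)$ such that $\{i,N\}:b_{c(i)}$ and $\{i,N\}:b_{c(i)}\to q$ are on the left. There are $n+1$ indices and $n$ colours, so $c(i)=c(j)$ for some $i<j<N$. Applying ${\to}L$ to $\{i,N\}:b_{c(i)}\to q$ with the label $\{j,N\}$ adds $\{i,j,N\}:q$. Applying ${\to}L$ twice to $\{i\}:p\to(p\to r)$, with the labels $\{j\}$ and then $\{N\}$, adds $\{i,j,N\}:r$. So $\{i,j,N\}:S_3$ is available, and the claim closes the branch.

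Each instance of ${\to}L$ above has $\max x\le\max y$. Finally, $\varphi_n\in\SL$ by Lemma~\ref{lem:sound}.\qed
\end{proof}

\subsection{Proofs in Section~\ref{sec:main}}
\label{app:main}

\noindent Proof of Lemma~\ref{lem:refute}.

\begin{proof}
Take the valuation
\[
\begin{array}{lll}
\nu(p)=\{1\}, &\quad \nu(b_c)=\{(2,c)\}, &\quad \nu(s_m)=\{\alpha : |\alpha|<m\},\\[2pt]
\nu(q)=\{\alpha : |\alpha|\ne3\}, &\quad \nu(r)=\{\alpha : |\alpha|\le3\}. &
\end{array}
\]
For every $m$, including $3$, the formula $S_m$ is forced exactly at the types of size less than $m$.

We check that $1\Vdash P_n$. Clearly $1\Vdash p$. By Lemma~\ref{lem:facts}(1), the type $1$ forces $p\to(p\to r)$ and each $S_m\to S_{m+1}$. For the remaining conjunct, let $\gamma\in1\cdot1$. Either $|\gamma|<2$, and then $\gamma\Vdash S_2$, or $\gamma=(2,c)$ for some $c$. In the latter case $\gamma\Vdash b_c$, and $\gamma\Vdash b_c\to q$ by Lemma~\ref{lem:facts}(2). So $\gamma\Vdash D_c$.

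Take $\gamma_0,\dots,\gamma_N$ from Lemma~\ref{lem:facts}(3). Then $\gamma_N\not\Vdash S_N$. If $\gamma_{m+1}\not\Vdash B$, then $\gamma_m\not\Vdash P_n\to B$, because $\gamma_{m+1}\in\gamma_m\cdot1$ and $1\Vdash P_n$. After $N$ such steps we reach $\gamma_0\not\Vdash\varphi_n$, and $\gamma_0=0$.\qed
\end{proof}

\noindent Proof of Lemma~\ref{lem:twins}.

\begin{proof}
For each colour $c$, record which of $p_1,\dots,p_k$ are true at $(2,c)$ and which are true at $(N-2,c)$. There are at most $4^k$ possible records and more than $2\cdot4^k$ colours. So some three colours have the same record; let $K$ consist of them.

Let $\pi$ exchange two colours of $K$ and fix all other colours. It acts on types by changing their colours. The definition of a scene refers only to equality and inequality of colours, so $\pi$ maps scenes to scenes and is an automorphism of $\FF_n$. By the choice of $K$ it preserves each $\nu(p_i)$. By induction on formulae, $\alpha$ and $\pi(\alpha)$ force the same formulae.\qed
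\end{proof}

\noindent Proof of Lemma~\ref{lem:position}.

\begin{proof}
Let $a_1,\dots,a_d$ be the atoms of the subalgebra generated by $x$ and $C$, and let $e_1,\dots,e_g$ be the atoms of $\mathbb{A}$. Call $x,\bar x$ and $x',\bar{x}'$ \emph{sides}, with $x$ corresponding to $x'$ and $\bar x$ to $\bar{x}'$. Corresponding sides have equal measure. A pair $(i,j)$ is \emph{compatible} if $a_i$ and $e_j$ lie in corresponding sides.

Let $W$ be the set of non-negative rational $d\times g$ matrices $w$ with row sums $\mu(a_i)$, column sums $\mu(e_j)$, and $w_{ij}=0$ for incompatible pairs. It is closed under rational convex combinations. It contains the matrix $w^0$ whose entry at a compatible pair is $\mu(a_i)\mu(e_j)/\mu(y)$, where $y$ is the side containing $a_i$. All these entries of $w^0$ are positive.

Given $w\in W$, cut each $a_i$ into pieces $a_{ij}$ of measure $w_{ij}$, and put $h_w(e_j)=\bigcup_i a_{ij}$. The sets $h_w(e_j)$ partition $[0,1)$ and have measures $\mu(e_j)$. So $h_w$ extends to a measure-preserving embedding of $\mathbb{A}$, and $h_w(x')=x$. For $\ell$ and $\ell'$ as in the statement, $\mu(\ell\cap h_w(\ell'))$ equals
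\[ f_{\ell,\ell'}(w)=\sum_{a_i\subseteq\ell,\ e_j\subseteq\ell'}w_{ij}. \]
We need a matrix $w$ at which none of these finitely many linear functions takes the value $1$ or $2$.

Say that a set \emph{splits} a side if it meets the side but does not contain it. The core $\ell$ is not $\emptyset$, $x$, $\bar x$ or $[0,1)$, so it splits $x$ or $\bar x$. Likewise $\ell'$ splits $x'$ or $\bar{x}'$. There are two cases.
\begin{enumerate}
\item The cores $\ell$ and $\ell'$ split corresponding sides. In those sides choose atoms $a_i\subseteq\ell$ and $e_j\subseteq\ell'$, an atom $a_{i'}$ disjoint from $\ell$, and an atom $e_{j'}$ disjoint from $\ell'$. In $w^0$, add a small rational $\eta>0$ at $(i,j)$ and $(i',j')$, and subtract it at $(i,j')$ and $(i',j)$. The new matrix is in $W$, and $f_{\ell,\ell'}$ has increased by $\eta$. So $f_{\ell,\ell'}$ is not constant on $W$.

\item They split no pair of corresponding sides. Exchanging the names of the sides if necessary, $\ell$ splits $x$ but not $\bar x$, while $\ell'$ splits $\bar{x}'$ but not $x'$. Let $w\in W$ and $v=h_w(\ell')$. Then
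\[ (\ell\subsetneq x\ \text{ or }\ \bar x\subseteq\ell)\qquad\text{and}\qquad(v\subsetneq\bar x\ \text{ or }\ x\subseteq v). \]
Both $\ell$ and $v$ have measure $2$, which excludes $\ell\subsetneq x\subseteq v$ and $v\subsetneq\bar x\subseteq\ell$. If $\bar x\subseteq\ell$ and $x\subseteq v$, then $N\le4$, which is false. Hence $\ell\subseteq x$ and $v\subseteq\bar x$. So $f_{\ell,\ell'}$ is identically $0$ on $W$.
\end{enumerate}
In both cases, each of the conditions $f_{\ell,\ell'}(w)\ne1$ and $f_{\ell,\ell'}(w)\ne2$ is satisfied somewhere on $W$. Finitely many such conditions can be satisfied together, by induction on their number. Indeed, let $w$ satisfy all but the last, and let $w'$ satisfy the last. Each condition holds at an end of the segment from $w$ to $w'$, so by linearity it fails at no more than one point of the segment. Some rational point of the segment therefore satisfies them all.\qed
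\end{proof}

\noindent Proof of Lemma~\ref{lem:series}.

\begin{proof}
We use induction on $i$. Each step colours finitely many cores. Stage 1 gives a colour in $K$ to an uncoloured core, which preserves consistency.

Suppose that stage 2 applies, and that $\alpha_j$ has a colour, where $j\in\{1,2\}$. As $h$ is a measure-preserving embedding, $\core(h(x_j))=h(\core(x_j))$, and $h$ preserves and reflects equality and adjacency of cores.

If $\core(x_j)\in\{x_0,\bar x_0\}$, then $\core(x_j)=\core(x_0)$. So $\alpha_j$ has the same colour as $\alpha_0$, and this is already the colour of $\core(x)=h(\core(x_j))$. Nothing changes in this case.

Otherwise $h(\core(x_j))\notin\{x,\bar x\}$. By Lemma~\ref{lem:position}, this core is neither equal nor adjacent to any core in $C\setminus\{x,\bar x\}$. In particular it was uncoloured. If $j=1$ and $j=2$ give the same core, they give it the same colour, by the first condition on scenes. So $\chi_{i+1}$ is well defined and extends $\chi_i$.

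Finally, take two adjacent coloured cores, at least one of them coloured in stage 2. By the previous paragraph, both are among the cores of $h(x_0)=x$, $h(x_1)$ and $h(x_2)$. They carry the colours prescribed by the scene, which are different by the second condition on scenes. So $\chi_{i+1}$ is consistent.\qed
\end{proof}

\noindent Proof of Lemma~\ref{lem:limit}.

\begin{proof}
We first record a property of $\tau$.
\begin{quote}
$(*)$ Let $(x_0,x_1,x_2;\alpha_0,\alpha_1,\alpha_2)$ be a scene, and let $\tau(x)=\alpha_0$. Then there are $y,z$ with $\tau(y)=\alpha_1$ and $\tau(z)=\alpha_2$ such that $(x,y,z)$ satisfies every equation that $(x_0,x_1,x_2)$ satisfies.
\end{quote}
To see this, take a step at which the scheduler selects $x$ and this scene. Colours are never changed, so after stage 1 the type of $x$ is $\tau(x)=\alpha_0$. Stage 2 then applies, and we take $y=h(x_1)$ and $z=h(x_2)$.

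Clearly $\tau(\emptyset)=0$. Given a type $\beta$, choose $y$ of measure $|\beta|$ and apply $(*)$ to $x=\emptyset$ and the scene $(\emptyset,y,y;0,\beta,\beta)$. This shows that $\tau$ is onto.

We turn to the conditions of Definition~\ref{def:hintikka}. Conditions 1--3 are immediate from the forcing clauses in $\FF_n$.

For condition 4, let $\tau(x)\Vdash\dia{E}(A,B)$. There is a scene $(x_0,x_1,x_2;\tau(x),\alpha_1,\alpha_2)$ whose elements satisfy $E$, with $\alpha_1\Vdash A$ and $\alpha_2\Vdash B$. Property $(*)$ supplies the required labels.

For condition 5, suppose that $(x_0,x_1,x_2)$ satisfies $E$, with $\tau(x_1)\Vdash A$ and $\tau(x_2)\Vdash B$. We must show that $\tau(x_0)\Vdash\dia{E}(A,B)$. The elements $x_0,x_1,x_2$ have at most three distinct cores. Among these, recolour the ones whose colour lies in $K$ with pairwise distinct colours of $K$, and leave the others unchanged. Let $\alpha_i$ be the type of $x_i$ after this change.

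Equal cores still have equal colours. Adjacent cores now have different colours: by construction if either colour is in $K$, and by consistency of $\chi$ otherwise. So $(x_0,x_1,x_2;\alpha_0,\alpha_1,\alpha_2)$ is a scene, and $R_E(\alpha_0,\alpha_1,\alpha_2)$ holds. By Lemma~\ref{lem:twins}, each $\alpha_i$ forces the same formulae as $\tau(x_i)$. Hence $\alpha_1\Vdash A$ and $\alpha_2\Vdash B$. It follows that $\alpha_0$, and with it $\tau(x_0)$, forces $\dia{E}(A,B)$.\qed
\end{proof}

\subsection{Proofs in Section~\ref{sec:ext}}
\label{app:ext}

\noindent Proof of Lemma~\ref{lem:psi}.

\begin{proof}
Let $x\Vdash p^N$ in a model on a semilattice. Then $x=x_1\sqcup\dots\sqcup x_N$, where each $x_i$ forces $p$. Suppose first that, for some $i<N$, the element $x_i\sqcup x_N$ forces no $b_c$. Joining it with the other $N-2$ elements shows that $x$ forces the first disjunct.

Otherwise each of the $n+1$ joins $x_i\sqcup x_N$ with $i<N$ forces some $b_c$. Two of them, with indices $i\ne j$, force the same $b_c$. The element
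\[ (x_i\sqcup x_N)\sqcup(x_j\sqcup x_N)=x_i\sqcup x_j\sqcup x_N \]
then forces $(b_c\circ b_c)\land p^3$. Joining it with the other $N-3$ elements shows that $x$ forces the second disjunct.

On $\FF_n$, put $\nu(p)=\{1\}$ and $\nu(b_c)=\{(2,c)\}$. By Lemma~\ref{lem:facts}(1), a type that forces $p^m$ has size at most $m$. So a type that forces $p^2\land\lnot b_1\land\dots\land\lnot b_n$ has size less than $2$. Using also Lemma~\ref{lem:facts}(2), a type that forces $(b_c\circ b_c)\land p^3$ has size less than $3$. Hence the consequent of $\psi_n$ is forced only at types of size less than $N$. But the type $\gamma_N$ of Lemma~\ref{lem:facts}(3) has size $N$ and forces $p^N$.\qed
\end{proof}

\noindent Proof of Theorem~\ref{thm:algebra}.

\begin{proof}
Let $k\ge1$ and $n=2\cdot4^k+1$. Let $\FF_n^+$ be the algebra of all sets of types, with the Boolean operations and the operation that interprets $\circ$. By Lemma~\ref{lem:psi} it fails $\psi_n=\top$, so it is not in $\mathcal{K}$.

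Take any $k$ elements of $\FF_n^+$ as the values of $p_1,\dots,p_k$. The subalgebra they generate consists of the truth sets of the formulae built from these variables by $\top,\lnot,\land,\circ$. By Theorem~\ref{thm:transfer}, $X\mapsto\tau^{-1}(X)$ sends the truth set of each such formula to its truth set in a model on $\BB$. It is thus a homomorphism into the complex algebra of $(\BB,\cup)$, and it is injective because $\tau$ is onto.

Consequently every universal sentence in $k$ variables that is true in $\mathcal{K}$ is true in $\FF_n^+$. So such sentences cannot axiomatise $\mathcal{K}$.

The variety and the quasivariety in the statement satisfy the hypotheses on $\mathcal{K}$, by Lemma~\ref{lem:psi}. Both are axiomatised by universal sentences. If either had a finite first-order axiomatisation, then by compactness finitely many of those sentences would suffice.\qed
\end{proof}

\noindent Proof of Theorem~\ref{thm:hyper}.

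\begin{proof}
Write $L$ for hyperboolean modal logic, and put $\Box A=\lnot(\top\sqcap(\top\circ\lnot A))$. In a Boolean algebra, $x$ forces $\top\sqcap(\top\circ\lnot A)$ iff there are $w\ge x$ and $y\le w$ with $y\not\Vdash A$. We may take $w$ to be the top element. So $\Box A$ is forced everywhere if $A$ holds globally, and nowhere otherwise.

Suppose that a $k$-variable calculus axiomatises $L$. Delete every rule that has no substitution instance with all its premises in $L$. Such a rule is never used, so the theorems are unchanged. We show that each remaining rule is globally sound on $\BB$, by the substitution familiar from unification in logics with a universal modality.

Let the rule have conclusion $A$, and let $G$ be the conjunction of its premises. There is a substitution $\theta$ with $\theta(G)\in L$. Define
\[ \sigma(p)=(\Box G\land p)\lor(\lnot\Box G\land\theta(p)). \]
Consider a model on a Boolean algebra and any formula $B$. If $G$ holds globally, then $\sigma(B)$ has the same truth set as $B$. If not, it has the same truth set as $\theta(B)$. In both cases $\sigma(G)$ holds globally. So the instances of the premises under $\sigma$ lie in $L$ and are theorems, whence $\sigma(A)\in L$.

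Now let the premises hold globally in a model on $\BB$. Then $A$ has the same truth set as $\sigma(A)$, and so holds globally. The rule is therefore globally sound on $\BB$.

By Corollary~\ref{cor:calculus} and Lemma~\ref{lem:psi}, the formula $\psi_n$ with $n=2\cdot4^k+1$ is not a theorem of the calculus. By the same lemma it belongs to $L$, a contradiction.\qed
\end{proof}

\end{document}
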